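\documentclass[a4paper,twoside,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Pro}[The]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[The]{Remark}
\newtheorem{Defi}[The]{Definition}
\newtheorem{Exam}[The]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Jet schemes of quasi-ordinary singularities]{Jet schemes of quasi-ordinary singularities:\\ components, stratification and topological type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the irreducible components of the jet schemes of a quasi-ordinary hypersurface of any dimension, with any number of branches, reduced or not. The description also covers a class of subschemes of arbitrary codimension. The components are closures of strata of an explicit stratification of the ambient arc space, and we prove that this stratification satisfies the frontier condition and is regular in the sense of Bekka. It follows that the Eggers--Wall tree determines how the components intersect, and even the embedded topological type of every jet scheme. In particular, two irreducible quasi-ordinary hypersurfaces, or two plane curves, with the same embedded topological type have homeomorphic germs of jet schemes. This is false for cones over smooth plane quartics.
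\end{abstract}

\maketitle

\section{Introduction}

A Weierstrass polynomial $Q\in\C\{x_1,\dots,x_d\}[z]$ is quasi-ordinary if its discriminant is a monomial times a unit. The hypersurfaces defined by such polynomials are the ones that remain after the first step of Jung's method of resolution. The roots of $Q$ are fractional power series \cite{Ab}, and the way in which they separate from one another is recorded by the Eggers--Wall tree (see \cite{GP}). When $Q$ is irreducible, this tree amounts to the sequence of characteristic exponents. Once normalized, that sequence is equivalent to the embedded topological type, by the work of Lipman and Gau \cite{Li,Gau}.

The jet scheme $X_m$ of a singularity $X$ is the space of solutions of its equations in $\C[t]/(t^{m+1})$, and $\pi_m:X_m\to X$ sends a jet to its center. Our purpose is to read from the tree the irreducible components of $X_m$, the way they meet, and finally the topology of $X_m$.

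The components were found by Mourtada for plane branches \cite{Mo}, and by Abdallah, Leyton-\'Alvarez, Mourad and Mourtada for Newton non-degenerate plane curves \cite{ALMM}. The related embedded Nash problem is solved for plane branches in \cite{BBLBP}. The work closest to ours is that of Cobo and Mourtada \cite{CM}. Their main theorem lists the components of $\pi_m^{-1}(X_{Sing})$ when $X$ is an irreducible quasi-ordinary surface in $\C^3$.

We remove the restrictions on the dimension and on the number of branches, and we allow multiple components and several equations. Let $\cH$ be the set formed by $x_1,\dots,x_d$ and the irreducible factors of $Q$. We call $\Sigma\subset X$ a \emph{quasi-ordinary pair} if $X$ and $\Sigma$ are subschemes of $(\C^{d+1},0)$ defined by monomials in the elements of $\cH$. For instance, $X$ may be any quasi-ordinary hypersurface, with arbitrary multiplicities, and $\Sigma$ may be $X$, its singular locus, or the origin.

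After adding finitely many factors to $Q$, we sort the arcs of the ambient space by their \emph{type} $w=(\ord_t h\circ\gamma)_{h\in\cH}$. The arcs of type $w$ form a smooth irreducible set $D^w$, with closure $C^w$. Both the set $W$ of types and the codimension $A(w)$ of $D^w$ are given by elementary formulas (Definition \ref{types}). Put
\[
w\prec w'\quad\Longleftrightarrow\quad w(h)\le w'(h)\text{ for all }h\in\cH,\ \text{ and }\ A(w)<A(w').
\]
Let $W_m$ be the set of types that give order at least $m+1$ to the equations of $X$ and positive order to those of $\Sigma$. Let $F_m$ be the set of minimal elements of $(W_m,\prec)$, and write $C^w_m$ for the set of $m$-jets of arcs in $C^w$.

\begin{The}\label{A}
For every quasi-ordinary pair $\Sigma\subset X$ and every $m\ge0$, the irreducible decomposition of the space of $m$-jets of $X$ centered on $\Sigma$ is
\[
\pi_m^{-1}(\Sigma)=\bigcup_{w\in F_m}C_m^w .
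\]
The component $C^w_m$ has dimension $(d+1)(m+1)-A(w)$.
\end{The}

The proof rests on the fact that the inequalities $\ord_t h\circ\gamma\ge w(h)$, for $h\in\cH$, can be expressed by exactly $A(w)$ equations. This develops the description by approximate roots used in \cite{Mo,CM}.

A list of components does not tell how they are glued. The next result shows that the gluing is controlled by the same set $W$.

\begin{The}\label{B}
Let $w,w'\in W$.
\begin{enumerate}
\item[(i)] If $C^w$ contains one arc of type $w'$, then it contains $C^{w'}$.
\item[(ii)] Every irreducible component of a finite intersection $C^{w_1}\cap\dots\cap C^{w_r}$ has the form $C^{w''}$ with $w''\in W$.
\item[(iii)] Every strict inclusion $C^{w'}\subset C^w$ can be refined to a chain of inclusions between sets of this form, each of codimension one.
\end{enumerate}
\end{The}

We prove more precisely that the sets $D^w$ form a $(c)$-regular stratification in the sense of Bekka (Proposition \ref{regular}). Call two quasi-ordinary pairs \emph{equisingular} if they are given by the same monomials, for two polynomials with the same Eggers--Wall tree. Regularity, applied to the total space of a family, gives the following.

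\begin{The}\label{Cthm}
Let $\Sigma\subset X$ and $\widetilde\Sigma\subset\widetilde X$ be equisingular quasi-ordinary pairs.
\begin{enumerate}
\item[(i)] The inclusions among the sets $C^w$ are the same for the two pairs.
\item[(ii)] For every $m\ge0$ there is a germ of homeomorphism of $(\C^{(d+1)(m+1)},0)$ that maps $X_m$ onto $\widetilde X_m$ and $\pi_m^{-1}(\Sigma)$ onto $\pi_m^{-1}(\widetilde\Sigma)$.
\end{enumerate}
\end{The}

So the embedded topological type of an irreducible quasi-ordinary hypersurface, or of a plane curve, determines that of all its jet schemes (Corollary \ref{top}). We have not found this statement in the literature even for plane branches. It does not extend to all hypersurfaces: it fails for $m=2$ and cones over smooth plane quartics (Example \ref{quartic}).

For $d=1$, Fern\'andez de Bobadilla, Pe Pereira and Popescu-Pampu \cite{FPP} proved that the inclusion between the arc families of two prime divisors depends only on their combinatorial type. Theorem \ref{Cthm}(i) is a counterpart of this in all dimensions. Leyton-\'Alvarez \cite{Le} showed that, under mild conditions, a family with a simultaneous embedded resolution induces deformations of the reduced jet schemes. Several of our tools also have a history. Adding semi-roots to obtain a toroidal structure is the method of Gonz\'alez P\'erez \cite{GP}, and the $D^w$ are multi-contact loci in the spirit of \cite{ELM}. The study of adjacencies through wedges goes back to Lejeune-Jalabert \cite{LJ}. The idea of moving a wedge is due to Fern\'andez de Bobadilla \cite{FdB}, and differentials on a resolved wedge are used by de Fernex and Docampo \cite{dFD}.

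Section \ref{jets} fixes conventions on jets. Section \ref{qo} contains the background on quasi-ordinary polynomials and on stratifications, and the definition of types. The three theorems are proved in Section \ref{main}. The proofs of two lemmas are postponed to Section \ref{proofs}.

\section{Jet schemes}\label{jets}

We work in the complex analytic category, and $\N=\Z_{\ge0}$. The ambient space is $Y=U\times\C$, with coordinates $(x,z)$, where $U\subset\C^d$ is a small polydisc centered at $0$. An arc is a vector $\gamma\in\C[[t]]^{d+1}$ with $\gamma(0)\in Y$. Let $Y_\infty$ be the set of arcs and $\psi_m:Y_\infty\to Y_m$ the reduction modulo $t^{m+1}$. We identify $Y_m=Y\times\C^{(d+1)m}$ with the set of polynomial arcs of degree at most $m$.

For a holomorphic function $h$ on $Y$ write
\[
h\circ\gamma=\sum_{i\ge0}h^{(i)}(\gamma)\,t^i,\qquad \ord_\gamma h=\ord_t(h\circ\gamma).
\]
The function $h^{(i)}$ is holomorphic on $Y_m$ for $m\ge i$. If $X\subset Y$ is defined by $f_1,\dots,f_r$, then $X_m\subset Y_m$ is defined by the $f_j^{(i)}$ with $i\le m$. Only its underlying analytic set will matter.

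A \emph{cylinder} is a set $\psi_m^{-1}(S)$, where $S$ is a difference of closed analytic subsets of $Y_m$. Its closure, irreducible components, smoothness and codimension are defined by means of $S$, and do not depend on $m$. A nonempty cylinder is never contained in the set of arcs of a hypersurface. Hence, on an irreducible closed cylinder, each nonzero $h$ has a finite minimal order, and this order is attained on a dense Zariski open subcylinder.

\section{Quasi-ordinary singularities}\label{qo}

Let $Q\in\C\{x\}[z]$ be a quasi-ordinary polynomial of positive degree. By the Jung--Abhyankar theorem \cite{Ab}, its set of roots $R$ lies in $\C\{x_1^{1/n},\dots,x_d^{1/n}\}$ for some $n$. The group $G=\mu_n^d$ acts on $R$, and the orbits are the sets $R_h$ of roots of the irreducible factors $h$ of $Q$. For distinct roots we have
\[
\zeta-\zeta'=x^{\lambda(\zeta,\zeta')}u_{\zeta\zeta'},\qquad u_{\zeta\zeta'}\text{ a unit}.
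\]
We put $\lambda(\zeta,\zeta)=\infty$ and $\langle\nu,\infty\rangle=\infty$ for all $\nu\in\N^d$. We take $U$ so small that, over $U$, the roots converge and the $u_{\zeta\zeta'}$ have no zeros.

Exponents are compared coordinatewise. The three differences of three roots add up to zero. Therefore two of the three exponents are equal and the third is at least as large; we call this the \emph{ultrametric property}. In particular, for fixed $\zeta$ the $\lambda(\zeta,\zeta')$ are totally ordered.

The \emph{characteristic exponents} of $\zeta\in R_h$, or of $h$, are the finite values of $\lambda(\zeta,\sigma\zeta)$ for $\sigma\in G$. They occur in the series $\zeta$, and $\lambda(\zeta,\sigma\zeta)$ is the first of them whose monomial is moved by $\sigma$, or $\infty$ if there is none. The \emph{order of coincidence} $\kappa(h,h')$ is the largest $\lambda(\zeta,\zeta')$ with $\zeta\in R_h$ and $\zeta'\in R_{h'}$. If $\zeta,\zeta'$ realize this maximum, the ultrametric property gives
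\begin{equation}\label{coinc}
\lambda(\sigma\zeta,\zeta')=\min\{\kappa(h,h'),\lambda(\zeta,\sigma\zeta)\}\qquad(\sigma\in G).
\end{equation}
Two polynomials have the \emph{same Eggers--Wall tree} if there is a bijection between their irreducible factors that preserves characteristic exponents and orders of coincidence. Such a bijection is always understood to be fixed.

\begin{Defi}
A \emph{ball} is a subset of $R$ of the form $\{\zeta'\mid\lambda(\zeta,\zeta')\ge\lambda(\zeta,\zeta'')\}$, with $\zeta,\zeta''\in R$. A \emph{pivot} of a ball $B$ is an element of $B$ fixed by the stabilizer $G_B$ of $B$. We say that $Q$ is \emph{complete} if every ball has a pivot. A \emph{matching} between two quasi-ordinary polynomials is a $G$-equivariant bijection between their roots that preserves $\lambda$.
\end{Defi}

Two balls are nested or disjoint, and $\lambda$ is constant on the product of two disjoint balls. It follows that a pivot of $B$ has no other conjugate in $B$. Pivots play the role of the roots of semi-roots. The next lemma is proved in Section \ref{proofs}.

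\begin{Lem}\label{completion}
Every quasi-ordinary polynomial divides a complete one. Two polynomials with the same Eggers--Wall tree divide two complete polynomials that admit a matching compatible with the given bijection of factors.
\end{Lem}

From now on $Q$ is complete. A pivot of the ball $R$ belongs to $\C\{x\}$. Subtracting it from $z$, we assume that $0\in R$, so that $z\in\cH$.

\begin{Rem}\label{sing}
By Lipman \cite[Theorem 7.3]{Li}, the singular locus of an irreducible quasi-ordinary hypersurface $\{h=0\}$ is a union of sets $\{h=x_i=0\}$ and $\{h=x_i=x_j=0\}$, and the characteristic exponents determine which ones occur. Let $X$ be a hypersurface defined by a monomial in $\cH$. Then $X_{Sing}$ is the union of the multiple components, the singular loci of the components, and the pairwise intersections of components. Taking products of equations, we see that $X_{Sing}$ is the zero set of monomials in $\cH$ that depend only on the tree and on the multiplicities. So our results apply with $\Sigma=X_{Sing}$.
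\end{Rem}

\subsection{Some stratification theory}

By a \emph{stratification} of a manifold $P$ we mean a locally finite partition into connected submanifolds. It satisfies the \emph{frontier condition} if the closure of each stratum is a union of strata. It is \emph{$(c)$-regular} if every stratum $S'$ is the zero set of a smooth function $\rho\ge0$, defined near $S'$, with the following property. If points $p_j$ of another stratum $S$ converge to $p\in S'$, then $\rho|_S$ is a submersion at $p_j$ for large $j$, and every limit of the spaces $\ker d_{p_j}(\rho|_S)$ contains $T_pS'$.

Bekka proved Thom's first isotopy theorem for these stratifications. We use its local form.

\begin{The}[\cite{Be}; see also \cite{MT}]\label{bekka}
Consider a $(c)$-regular stratification of $P$ that satisfies the frontier condition. Let $q:(P,p)\to(\R^e,0)$ be a smooth germ that restricts to a local diffeomorphism on the stratum of $p$. Then there is a germ of homeomorphism $(P,p)\to(q^{-1}(0),p)\times(\R^e,0)$ over $\R^e$ that maps each stratum $S$ to $(S\cap q^{-1}(0))\times\R^e$.
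\end{The}

\subsection{Definitions and notation}

For an irreducible factor $h$ of $Q$, a root $\zeta\in R$, a vector $\nu\in\N^d$ and a number $r\ge0$, put
\[
\varphi_h(\zeta,\nu,r)=\sum_{\zeta'\in R_h}\min\{r,\langle\nu,\lambda(\zeta,\zeta')\rangle\}.
\]

\begin{Defi}\label{types}
A triple $(\zeta,\nu,k)\in R\times\N^d\times\N$ is \emph{admissible} if $\langle\nu,\lambda\rangle$ is an integer for every characteristic exponent $\lambda$ of $\zeta$. It is \emph{strict} if, in addition, all these integers are smaller than $k$. The \emph{type} $w=w(\zeta,\nu,k)$ of an admissible triple is the function on $\cH$ given by
\[
w(x_i)=\nu_i,\qquad w(h)=\varphi_h(\zeta,\nu,k)\quad\text{for }h\mid Q.
\]
We denote by $W$ the set of types, and we put
\[
A(w)=|\nu|+k,\qquad\text{where }|\nu|=\nu_1+\dots+\nu_d.
\]
\end{Defi}

Proposition \ref{strata} will show that $w$ has integer values and that $A(w)$ depends only on $w$. We extend $w$ additively to monomials in $\cH$. This gives a meaning to the sets $W_m$ and $F_m$ of the introduction. A matching identifies the sets $W$, and the functions $A$, of two complete polynomials.

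Every type comes from a strict triple. Indeed, replace $\zeta$ by a pivot $\zeta^*$ of the ball $B=\{\zeta'\mid\langle\nu,\lambda(\zeta,\zeta')\rangle\ge k\}$. This does not change the $\varphi_h(\zeta,\nu,k)$. If $\sigma\zeta^*\ne\zeta^*$, then $\sigma B$ is disjoint from $B$. Hence $\lambda(\zeta^*,\sigma\zeta^*)=\lambda(\zeta,\sigma\zeta)$, and the product of this exponent with $\nu$ is an integer smaller than $k$.

\section{Jet schemes of quasi-ordinary singularities}\label{main}

For $w\in W$ define
\begin{align*}
D^w&=\{\gamma\in Y_\infty\mid\ord_\gamma h=w(h)\text{ for all }h\in\cH\},\qquad C^w=\overline{D^w},\\
V^w&=\{\gamma\in Y_\infty\mid\ord_\gamma h\ge w(h)\text{ for all }h\in\cH\}.
\end{align*}
A subscript $m$ denotes the image in $Y_m$. We first describe $D^w$ and count the equations of $V^w$, which is enough to find the components. We then show that a tangent vector to a stratum extends, in a controlled way, along any family of arcs that degenerates to this stratum. This gives regularity, and Theorems \ref{B} and \ref{Cthm} follow.

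\subsection{Description of the sets $C^w$}

Let $\phi$ be a map to $Y$ on which no $h\in\cH$ vanishes identically. We write $h$ also for $h\circ\phi$. We denote by $\ell_h$ the row vector
\[
\frac1h\Big(\frac{\partial h}{\partial x_1},\dots,\frac{\partial h}{\partial x_d},\frac{\partial h}{\partial z}\Big)\circ\phi .
\]
Thus $\ell_h=dh/h$ is a linear form on $\C^{d+1}$ whose coefficients are meromorphic functions on the source of $\phi$. Differentials of functions of $(x,z)$ are understood in this sense. Put $\xi_i=\ell_{x_i}$.

\begin{Lem}\label{local}
Let $\phi$ be an arc, or a holomorphic map from a germ of manifold to $Y$, and let $\cO$ be the local ring of its source. Suppose that there is a coordinate $\epsilon$ such that every $h\in\cH$ is a power of $\epsilon$ times a unit. Choose $n$-th roots of the $x_i$ in $\cO[\epsilon^{1/n}]$. Then there is a strict triple $(\zeta,\nu,k)$ with the following properties.
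\begin{enumerate}
\item[(i)] We have $\ord_\epsilon x_i=\nu_i$ and $\ord_\epsilon(z-\zeta')=\min\{k,\langle\nu,\lambda(\zeta,\zeta')\rangle\}$ for all $\zeta'\in R$. In particular $(\ord_\epsilon h)_{h\in\cH}=w(\zeta,\nu,k)$.
\item[(ii)] The $\cO$-module generated by the $\ell_h$ is free, with basis $\xi_1,\dots,\xi_d$ and $\omega=d(z-\zeta)/(z-\zeta)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Put $\nu_i=\ord_\epsilon x_i$. Each $z-\zeta'$ is a power of $\epsilon^{1/n}$ times a unit, because their product is. Let $k$ be the largest of their orders. Since $\ord_\epsilon(\zeta'-\zeta'')=\langle\nu,\lambda(\zeta',\zeta'')\rangle$, the roots that attain $k$ form a ball $B$. Let $\zeta$ be a pivot of $B$. The formulas in (i) follow from the maximality of $k$.

The Galois group of $\cO[\epsilon^{1/n}]$ over $\cO$ acts on the roots through the powers of $\sigma=(e^{2\pi\sqrt{-1}\,\nu_i/n})_i\in G$. It fixes $z$, so $\sigma\in G_B$ and $\sigma\zeta=\zeta$. Hence $\zeta\in\cO$, the number $k$ is an integer, and the triple is admissible. It is strict because the other conjugates of $\zeta$ lie outside $B$.

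For $\zeta'\ne\zeta$ we have
\begin{equation}\label{dlog}
\frac{d(z-\zeta')}{z-\zeta'}=\theta_{\zeta'}\,\omega+(1-\theta_{\zeta'})\sum_{i=1}^d b_{\zeta',i}\,\xi_i,
\end{equation}
where
\[
\theta_{\zeta'}=\frac{z-\zeta}{z-\zeta'},\qquad b_{\zeta',i}=\lambda(\zeta,\zeta')_i+\frac{x_i}{u_{\zeta\zeta'}}\frac{\partial u_{\zeta\zeta'}}{\partial x_i}.
\]
These coefficients lie in $\cO[\epsilon^{1/n}]$. Summing over $R_h$, we express $\ell_h$ in terms of the $\xi_i$ and $\omega$. The resulting coefficients are Galois invariant, so they lie in $\cO$. If $\zeta'\notin B$, then $\theta_{\zeta'}$ vanishes on $\epsilon=0$. Thus, for the factor $h$ with root $\zeta$, the coefficient of $\omega$ in $\ell_h$ is a unit. This proves (ii).
\end{proof}

In particular, an arc on which all the $h\in\cH$ have finite order belongs to exactly one $D^w$ with $w\in W$.

\begin{Pro}\label{strata}
For $w\in W$, the set $D^w$ is a nonempty smooth irreducible cylinder of codimension $A(w)$. For $M\ge\max_hw(h)$, the tangent space to $D^w_M$ at the jet of $\gamma\in D^w$ is the reduction modulo $t^{M+1}$ of
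\[
L_\gamma=\{v\in\C[[t]]^{d+1}\mid\ell_h(v)\in\C[[t]]\text{ for all }h\in\cH\}.
\]
\end{Pro}

\begin{proof}
Write $w=w(\zeta,\nu,k)$ with a strict triple, and let $h$ be the factor with root $\zeta$. Consider an arc with $\ord x_i=\nu_i$ for all $i$. Choose the $n$-th roots of the $x_i$ so that $r=\ord(z-\zeta)$ is as large as possible. Then $\ord h=\varphi_h(\zeta,\nu,r)$, which is strictly increasing in $r$. So the cylinder $D=\{\ord x=\nu,\ \ord h\ge w(h)\}$ consists of the arcs given by
\begin{equation}\label{param}
x_i^{1/n}=t^{\nu_i/n}y_i,\qquad z=\zeta+t^ky_0,
\end{equation}
with $y_0\in\C[[t]]$ and $y_1,\dots,y_d\in\C[[t]]^*$ such that $x(0)\in U$. Admissibility ensures that $\zeta$ becomes an element of $\C[[t]]$.

It follows that $D$ is connected at every finite level. By strictness, the conjugates of $\zeta$ are distinct modulo $t^k$. So, locally in $\{\ord x=\nu\}$, the set $D$ is obtained by prescribing the first $k$ coefficients of $z$ as holomorphic functions of finitely many coefficients of $x$. Hence $D$ is smooth and irreducible, of codimension $|\nu|+k$. On (\ref{param}) we have $\ord h'\ge w(h')$ for every factor $h'$, with equality for general $y_0(0)$. Thus $D^w$ is a nonempty Zariski open subset of $D$.

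Differentiating the equations $h'^{(i)}=0$, for $h'\in\cH$ and $i<w(h')$, shows that the tangent space lies in the reduction of $L_\gamma$. Since $x_1,\dots,x_d,z\in\cH$, any $v\in\C((t))^{d+1}$ with all $\ell_{h'}(v)\in\C[[t]]$ lies in $\C[[t]]^{d+1}$. So $L_\gamma$ is the lattice dual to the basis in Lemma \ref{local}(ii). The determinant of that basis has order $-A(w)$. Therefore $L_\gamma$, which contains $t^{M+1}\C[[t]]^{d+1}$, has codimension $A(w)$, and the inclusion is an equality.
\end{proof}

\begin{Pro}\label{equations}
For $w\in W$, the cylinder $V^w$ is the zero set of $A(w)$ functions of the form $h^{(i)}$.
\end{Pro}

\begin{proof}
Let $(\zeta,\nu,k)$ be any admissible triple of type $w$, and let $h$ be the factor with root $\zeta$. We claim that
\begin{equation}\label{onlyh}
V^w=\{\ord x\ge\nu,\ \ord h\ge w(h)\}.
\end{equation}
Let $h'$ be another factor and $\kappa=\kappa(h,h')$. Using (\ref{coinc}) and averaging over $G$, we obtain for all $\nu'$ and $r$
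\begin{equation}\label{average}
\frac{\varphi_{h'}(\zeta,\nu',r)}{\deg h'}=\frac{\min\{\varphi_h(\zeta,\nu',r),\ \varphi_h(\zeta,\nu',\langle\nu',\kappa\rangle)\}}{\deg h}.
\end{equation}
Take an arc in the right-hand side of (\ref{onlyh}). After a change in high order, we may assume that all elements of $\cH$ have finite order on it. Put $\nu'=\ord x\ge\nu$, and choose the roots of the $x_i$ so that $r=\ord(z-\zeta)$ is maximal. Then
\[
\varphi_h(\zeta,\nu',r)=\ord h\ge\varphi_h(\zeta,\nu,k).
\]
The second entry of the minimum in (\ref{average}) is nondecreasing in $\nu'$. Hence
\[
\ord h'\ge\varphi_{h'}(\zeta,\nu',r)\ge\varphi_{h'}(\zeta,\nu,k)=w(h'),
\]
which proves the claim.

We now use induction on $k$. If $k=0$, then $V^w=\{\ord x\ge\nu\}$ is given by $|\nu|$ equations. If $k>0$, take the triple strict and put $w^-=w(\zeta,\nu,k-1)$. Strictness gives $w(h)=w^-(h)+1$. By (\ref{onlyh}), applied to both triples, $V^w$ is cut out in $V^{w^-}$ by the single equation $h^{(w(h)-1)}=0$.
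\end{proof}

\subsection{Inclusions among the $C^w$}

\begin{proof}[Proof of Theorem \ref{A}]
Let $Z=\psi_m^{-1}(\pi_m^{-1}(\Sigma))$. If $w\in W_m$, then $V^w\subset Z$. If $w\notin W_m$, then $D^w\cap Z=\emptyset$. An irreducible component of $Z$ has a generic type $w$, which lies in $W_m$. The component is contained in the irreducible set $C^w\subset Z$, so it equals $C^w$. It remains to decide which $w'\in W_m$ give components.

If $C^{w'}$ is not a component, then $C^{w'}\subsetneq C^w$ for some $w\in W_m$. Since $C^w\subset V^w$, we get $w\le w'$, and comparing codimensions gives $A(w)<A(w')$. So $w\prec w'$.

Conversely, suppose that $w\prec w'$ with $w\in W_m$. Then $C^{w'}\subset V^w\subset Z$. By Proposition \ref{equations}, every irreducible component of $V^w$ has codimension at most $A(w)<A(w')$. So $C^{w'}$ is strictly contained in one of them, and it is not a component of $Z$.

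Distinct types give distinct sets $C^w$, and the dimension formula follows from Proposition \ref{strata}.
\end{proof}

\begin{Rem}
An element of $F_m$ satisfies $A(w)\le(d+1)(m+1)$, so $F_m$ is found by a finite computation. The arcs centered on $\Sigma$ with contact exactly $m+1$ with $X$ form an open subset of $Z$. Its components therefore correspond to the $w\in F_m$ for which some equation of $X$ has order exactly $m+1$. By (\ref{param}), the associated valuation is the monomial valuation in $x_1,\dots,x_d,z-\zeta$ with weights $\nu_1,\dots,\nu_d,k$. This identifies the valuations asked for in the embedded Nash problem \cite{ELM,BBLBP}, for every quasi-ordinary pair.
\end{Rem}

The relation $\prec$ selects the maximal sets $C^w$, but it is weaker than inclusion (Example \ref{binomial}). To control all the inclusions we use the following lemma on wedges, which is proved in Section \ref{proofs}.

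\begin{Lem}\label{lift}
Let $\phi:(\C^2,0)\to Y$ be a holomorphic germ, with coordinates $(s,t)$ on the source. Suppose that every $h\in\cH$ has finite order on $\gamma_0=\phi(0,t)$, and let $v_0\in L_{\gamma_0}$ be convergent. Then there are $v\in\C\{s,t\}^{d+1}$ and $c>0$ such that $v(0,t)=v_0$ and, near the origin,
\begin{equation}\label{estimate}
|dh(v)|\le c\,\big(|h\circ\phi|+|s\,\partial_s(h\circ\phi)|+|t\,\partial_t(h\circ\phi)|\big)\qquad\text{for all }h\in\cH .
\end{equation}
\end{Lem}

Let $Y_M^\circ\subset Y_M$ be the open set of jets on which every $h\in\cH$ has order at most $M$. It is the disjoint union of the finitely many $D_M^w$ with $\max_h w(h)\le M$.

\begin{Pro}\label{regular}
Let $P\subset Y_M^\circ$ be a locally closed complex submanifold that is transverse to all these $D^w_M$, for instance $P=Y_M^\circ$. Then the connected components of the sets $P\cap D_M^w$ form a $(c)$-regular stratification of $P$. For each stratum $S$, the boundary $\overline S\setminus S$ is a union of closures of strata of dimension $\dim S-1$. In particular the frontier condition holds.
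\end{Pro}

\begin{proof}
\emph{Regularity for $P=Y_M^\circ$.} Fix distinct strata $S=D_M^w$ and $S'=D^{w'}_M$. Put $e=M!$ and
\[
\rho=\sum_{h\in\cH}\ \sum_{i<w'(h)}|h^{(i)}|^{2e/(w'(h)-i)} .
\]
This function is real analytic. On the open set where no $h^{(w'(h))}$ vanishes, its zero set is $S'$.

Let $\gamma_0\in S'$, $v_0\in T_{\gamma_0}S'$ and $\delta>0$. Call $\gamma\in S$ \emph{bad} if $d_\gamma(\rho|_S)=0$, or if $\ker d_\gamma(\rho|_S)$ has no vector at distance less than $\delta$ from $v_0$. We must show that bad points do not accumulate at $\gamma_0$. By Proposition \ref{strata}, the spaces $T_\gamma S$ are given by linear equations that are holomorphic on all of $Y_M$. So the bad set is subanalytic. If it accumulates at $\gamma_0$, the curve selection lemma gives a real analytic path $s\mapsto\gamma_s$ through $\gamma_0$ with $\gamma_s$ bad for small $s>0$.

Complexify $s$, and apply Lemma \ref{lift} to $\phi(s,t)=\gamma_s(t)$ and to the polynomial vector $v_0$. Let $v_s$ be the reduction of $v(s,t)$ modulo $t^{M+1}$, and write
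\[
h\circ\phi=\sum_ih_i(s)t^i,\qquad dh(v)=\sum_i\dot h_i(s)t^i .
\]
For $i\le M$ we have $h_i(s)=h^{(i)}(\gamma_s)$, and $\dot h_i(s)$ is the derivative of $h^{(i)}$ at $\gamma_s$ in the direction $v_s$. Restrict (\ref{estimate}) to a curve $t=as^\eta$ with $a$ general. For every rational $\eta>0$ we obtain
\begin{equation}\label{newton}
\min_i(\ord_s\dot h_i+\eta i)\ \ge\ \min_i(\ord_sh_i+\eta i).
\end{equation}
We have $h_i=0$ for $i<w(h)$. Letting $\eta\to\infty$ gives $\dot h_i=0$ for $i<w(h)$. So $v_s\in T_{\gamma_s}S$.

Now choose
\[
\eta=\min\Big\{\frac{\ord_sh_i}{w'(h)-i}\ \Big|\ h\in\cH,\ i<w'(h)\Big\}.
\]
It is positive because $\gamma_0\in S'$, and finite because $\gamma_s\notin S'$. The right-hand side of (\ref{newton}) is then $\eta w'(h)$. So both $h_i$ and $\dot h_i$ have order at least $\eta(w'(h)-i)$ for $i<w'(h)$. Hence, as $s\to0^+$, there is $c_0>0$ with
\[
\rho(\gamma_s)\sim c_0s^{2e\eta},\qquad d\rho(s\,\partial_s\gamma_s)\sim2e\eta\,c_0s^{2e\eta},\qquad d\rho(v_s)=O(s^{2e\eta}).
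\]
Thus $d_{\gamma_s}(\rho|_S)\neq0$, and its kernel contains $v_s-a(s)\,s\,\partial_s\gamma_s$ for a bounded real function $a(s)$. This vector tends to $v_0$. So $\gamma_s$ is not bad for small $s$, a contradiction.

\emph{Regularity in general.} Let $\gamma_j\in P\cap S$ converge to $\gamma_0\in P\cap S'$. Passing to a subsequence, we may assume that $K_j=\ker d_{\gamma_j}(\rho|_S)$ converges to some $K\supset T_{\gamma_0}S'$. Then $K$ is transverse to $P$, and so is $K_j$ for large $j$. Hence $\rho|_{P\cap S}$ is a submersion at $\gamma_j$. The kernels $K_j\cap T_{\gamma_j}P$ converge to $K\cap T_{\gamma_0}P$, which contains $T_{\gamma_0}(P\cap S')$.

\emph{The boundary.} Now let $S$ be a connected component of $P\cap D^w_M$. Its closure in $P$ is an irreducible component of the analytic set $P\cap V^w_M$. In particular the partition is locally finite. The boundary $\overline S\setminus S$ is the zero set in $\overline S$ of the single function $\prod_hh^{(w(h))}$. So each irreducible component $\Delta$ of the boundary has dimension $\dim S-1$.

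The type is constant on a connected dense open subset of $\Delta$, and this subset lies in one stratum $S'$. Since $S'$ meets $\overline S$, regularity gives $2\dim S'\le2\dim S-1$. Therefore $\dim S'\le\dim\Delta$. As $\Delta\subset\overline{S'}$ and $\overline{S'}$ is irreducible, we get $\Delta=\overline{S'}$. The frontier condition follows by induction on $\dim S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Apply Proposition \ref{regular} to $P=Y^\circ_M$ with $M$ large. The $D^w_M$ are connected, so they are the strata. The frontier condition gives (i). The description of the boundary gives (iii), by induction on $A(w')-A(w)$.

For (ii), let $w''$ be the generic type of a component of the intersection. The component is contained in $C^{w''}$. By (i), $C^{w''}$ is contained in every $C^{w_j}$. So the component equals $C^{w''}$.
\end{proof}

\subsection{The topological type of the jet schemes}

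The validity of an inclusion $C^{w'}\subset C^w$ does not change when $U$ is shrunk, because $D^{w'}$ is irreducible and remains nonempty.

\begin{proof}[Proof of Theorem \ref{Cthm}]
By Lemma \ref{completion}, we may take complete polynomials $Q,\widetilde Q$ with a matching $\zeta\mapsto\widetilde\zeta$. This is how the types of the two pairs are identified. After translating $z$, both polynomials have the root $0$, and these two roots correspond.

Put $\zeta_\tau=(1-\tau)\zeta+\tau\widetilde\zeta$ and $Q_\tau=\prod_{\zeta\in R}(z-\zeta_\tau)$. Then
\[
\zeta_\tau-\zeta'_\tau=x^{\lambda(\zeta,\zeta')}\big((1-\tau)u_{\zeta\zeta'}+\tau u_{\widetilde\zeta\widetilde\zeta'}\big).
\]
Outside a finite set of values of $\tau$, which contains neither $0$ nor $1$, all the brackets are units. For such $\tau$ the polynomial $Q_\tau$ is complete and matched with $Q$. The complement of a finite set in $\C$ is connected. So it suffices to fix $\tau_0$ in this complement and to compare $Q_{\tau_0}$ with $Q_\tau$ for $\tau$ near $\tau_0$.

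Choose a small disc $T\ni\tau_0$ with center $\tau_1\ne\tau_0$, and shrink $U$, so that the brackets have no zeros over $T\times U$. Regard $x_0=\tau-\tau_1$ as one more variable. The family is then a complete quasi-ordinary polynomial on $\mathbf Y=T\times Y$, to which all the preceding results apply. Put $T'=T\setminus\{\tau_1\}$.

(i) Fix $M$ large. Let $P\subset\mathbf Y_M^\circ$ be the set of jets on which $\tau$ is constant, with value in $T'$. For an arc on which $x_0$ is a unit, the $x_0$-component maps $L_\gamma$ onto $\C[[t]]$, because $\xi_0$ belongs to the basis of Lemma \ref{local}(ii). So $P$ is transverse to the strata. Moreover, the set $S^w\subset P$ of jets of type $w$ maps submersively onto $T'$. Its fibers are the connected sets $D^w_M(\tau)$ attached to $Q_\tau$. So $S^w$ is connected, and it is a stratum in Proposition \ref{regular}.

The fiber of $\overline{S^w}$ over $\tau$ has pure dimension $\dim S^w-1$. The boundary strata meet this fiber in dimension at most $\dim S^w-2$. Hence the fiber is the closure of $D^w_M(\tau)$. Together with the frontier condition in $P$, this shows that
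\[
D_M^{w'}(\tau)\subset\overline{D_M^w(\tau)}\quad\Longleftrightarrow\quad S^{w'}\subset\overline{S^w}.
\]
The right-hand side does not involve $\tau$.

(ii) Let $w^0$ be the type of the triple $(0,(m+1,\dots,m+1),m+1)$. By (\ref{param}), $D^{w^0}(\tau)$ is an open subset of $\psi_m^{-1}(0)$, and for general $a\in\C^{d+1}$ the arc $t^{m+1}a$ lies in $D^{w^0}(\tau_0)$. Take $M\ge\max_h w^0(h)$. Embed $T'\times Y_m$ in $\mathbf Y_M$ by
\[
(\tau,\gamma)\longmapsto(\tau,\gamma+t^{m+1}a),
\]
and let $P'$ be the image of a small neighborhood of $(\tau_0,0)$.

The stratum through the image $p$ of $(\tau_0,0)$ is open in the set of jets whose $(x_1,\dots,x_d,z)$-part vanishes modulo $t^{m+1}$. So $P'$ is transverse to it, and meets it along $T'\times\{0\}$. By regularity, any limit at $p$ of tangent spaces to another stratum contains the tangent space to this one. Hence, if $P'$ is small enough, it is transverse to all the strata.

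Apply Proposition \ref{regular} to $P'$, and then Theorem \ref{bekka} with $q=\tau-\tau_0$. For $\tau$ near $\tau_0$ we obtain a germ of homeomorphism $\Phi$ of $(Y_m,0)$ such that the type of $\gamma+t^{m+1}a$ for $Q_{\tau_0}$ equals the type of $\Phi(\gamma)+t^{m+1}a$ for $Q_\tau$. A jet belongs to $X_m$, or to $\pi_m^{-1}(\Sigma)$, exactly when the type of such a lift satisfies the corresponding inequalities. So $\Phi$ has the required properties.
\end{proof}

\begin{Cor}\label{top}
Let $X$ and $\widetilde X$ be two irreducible quasi-ordinary hypersurface germs in $\C^{d+1}$, or two reduced plane curve germs. Then they have the same embedded topological type if and only if, for every $m\ge0$, the germs of $X_m$ and $\widetilde X_m$ at the zero jet have the same embedded topological type. In that case the homeomorphisms can be chosen to map $\pi_m^{-1}(X_{Sing})$ onto $\pi_m^{-1}(\widetilde X_{Sing})$.
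\end{Cor}

\begin{proof}
An irreducible quasi-ordinary hypersurface has a normalized parametrization, whose characteristic exponents are determined by the embedded topological type \cite{Gau}. For a plane curve in general coordinates, it is classical that the embedded topological type determines the Eggers--Wall tree. So Theorem \ref{Cthm} and Remark \ref{sing} apply. The converse is the case $m=0$.
\end{proof}

\begin{Rem}
The graph of \cite{CM} has a vertex for each $m$ and each $w\in F_m$. It has an edge from $w'\in F_{m+1}$ to $w\in F_m$ when $C^{w'}\subset C^w$. By Theorems \ref{A} and \ref{Cthm}, this graph, weighted by dimensions, is the same for equisingular pairs. Cobo and Mourtada also show that, for irreducible surfaces, the graph weighted by dimensions and embedding dimensions determines the topological type. We do not prove such a converse in higher dimension.
\end{Rem}

\subsection{Examples}

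\begin{Exam}\label{binomial}
Let $g=z^n-x^\alpha$, where $\alpha\neq0$ and $\gcd(n,\alpha_1,\dots,\alpha_d)=1$. The polynomial $Q=zg$ is complete. Put $a=w(z)$ and $b=w(g)$. The types are the $(\nu,a,b)\in\N^{d+2}$ for which the minimum $\mu$ of $na$, $\langle\nu,\alpha\rangle$ and $b$ is attained at least twice, and
\[
A(\nu,a,b)=|\nu|+a+b-\mu .
\]

(a) Let $X=\{z(z-x_1\cdots x_d)=0\}$ and $\Sigma=X$. On $W_m$ we have $A\ge a+b\ge m+1$, while every component has codimension at most $m+1$. So $F_m$ is defined by $a+b=m+1$ and $|\nu|=\min\{a,b\}$. The number of components of $X_m$ is
\[
\sum_{a=0}^{m+1}\binom{\min\{a,m+1-a\}+d-1}{d-1}.
\]

(b) Let $X=\{z^n=x_1x_2\}$, $\Sigma=\{0\}$ and $m\ge n\ge2$. The types $((i,n-i),1,m+1)$, with $0<i<n$, have $A=m+2$. Every other element of $W_m$ dominates one of them and has larger $A$. So there are $n-1$ components. (For large $m$, the relation printed in the arXiv version of \cite{CM} would also retain $\nu=(n,n)$, which must be discarded.)

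(c) Let $d=2$ and $g=z^2-x_1^3$. The types $w=((0,0),0,6)$ and $w'=((2,2),3,6)$ have $A(w)=6$ and $A(w')=7$, so $w\prec w'$. However $C^{w'}\not\subset C^w$. Indeed, $C^w$ imposes no condition on $x_2$, so it would otherwise contain the stratum of type $((2,0),3,6)$, which has codimension $5$.
\end{Exam}

\begin{Exam}\label{quartic}
Let $X=\{f=0\}\subset\C^3$ be the cone over a smooth quartic curve. All such cones have the same embedded topological type. The set $X_2$ has two components: the space $\{0\}\times\C^6$ of jets centered at the vertex, and the closure $K$ of the set of the other jets.

Write a jet as $sa+bt+ct^2$, where $a$ runs over a local section of the cone over the quartic. For $s\ne0$ the equations of $X_2$ are
\[
df_a(b)=0,\qquad s\,df_a(c)+\tfrac12\,d^2f_a(b,b)=0 .
\]
These equations define a set of pure dimension $6$ in the variables $([a],s,b,c)$, and this set maps properly to $X_2$. On the plane $\ker df_a$, the quadratic form $d^2f_a$ has $a$ in its kernel, and it vanishes identically exactly when $[a]$ is a flex. So the solutions with $s=0$ form a set of dimension $5$, and they are limits of solutions with $s\neq0$.

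It follows that $K$ meets the other component in $\{0\}\times N\times\C^3$, where $N$ is the union of $X$ and the planes over the flex lines. A general quartic has $24$ flex lines, and the Fermat quartic has $12$. Homeomorphisms of complex analytic germs preserve irreducible components \cite[Appendix]{GL}. Applying this first to $X_2$ and then to the intersection of its components, we see that the two germs $(X_2,0)$ are not homeomorphic.
\end{Exam}

\section{Technical results and proofs}\label{proofs}

\begin{proof}[Proof of Lemma \ref{completion}]
We first show that polynomials with the same tree admit a matching. Let $h_1,\dots,h_r$ be the factors of $Q$, and put $\kappa_{ij}=\kappa(h_i,h_j)$. We choose inductively roots $\zeta_i\in R_{h_i}$ with $\lambda(\zeta_i,\zeta_j)=\kappa_{ij}$ for all $i,j$.

Given $\zeta_1,\dots,\zeta_{i-1}$, let $l<i$ maximize $\kappa_{il}$, and take $\zeta_i$ with $\lambda(\zeta_i,\zeta_l)=\kappa_{il}$. For $j<i$, some $\zeta'\in R_{h_j}$ satisfies $\lambda(\zeta_i,\zeta')=\kappa_{ij}$. Hence $\kappa_{lj}\ge\lambda(\zeta_l,\zeta')\ge\kappa_{ij}$, and so $\lambda(\zeta_i,\zeta_j)\ge\min\{\kappa_{il},\kappa_{lj}\}\ge\kappa_{ij}$, as required. Choose the $\widetilde\zeta_i$ in the same way. The exponent $\lambda(\zeta_i,\sigma\zeta_i)$ depends only on $\sigma$ and on the characteristic exponents. By (\ref{coinc}), the map $\sigma\zeta_i\mapsto\sigma\widetilde\zeta_i$ is therefore a matching.

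Now let $B=\{\zeta'\mid\lambda(\zeta,\zeta')\ge\lambda\}$, with $\lambda=\lambda(\zeta,\zeta'')$, be a minimal ball without a pivot. It is not a singleton, so $\lambda$ is finite. Let $\zeta^*$ be the sum of the terms of $\zeta$ that are not divisible by $x^\lambda$. Every $\zeta'\in B$ has the form $\zeta^*+x^\lambda v_{\zeta'}$, and $\zeta^*$ is fixed by $G_B$.

If $B_0=\{\zeta'\in B\mid v_{\zeta'}(0)=0\}$ were nonempty, it would be a smaller ball, stable under $G_B$. A pivot of $B_0$ would then be a pivot of $B$. So all the $v_{\zeta'}$ are units. Consequently all differences of distinct elements of $R\cup G\zeta^*$ are monomials times units, with
\begin{align*}
\lambda(\zeta^*,\zeta')&=\min\{\lambda,\lambda(\zeta,\zeta')\}&&\text{for }\zeta'\in R,\\
\lambda(\zeta^*,\sigma\zeta^*)&=\lambda(\zeta,\sigma\zeta)&&\text{for }\sigma\notin G_B.
\end{align*}
Thus $R\cup G\zeta^*$ is the set of roots of a quasi-ordinary polynomial.

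Its balls are the new singletons and the sets $B'\cup\{\sigma\zeta^*\mid\sigma B\subset B'\}$, where $B'$ is an old ball. The latter set has the same stabilizer as $B'$. So old pivots remain pivots, and $B$ acquires one. After finitely many steps the polynomial is complete. The formulas above involve only the action of $G$ and the function $\lambda$. Hence, if the same steps are performed on two matched polynomials, the matching extends at each step.
\end{proof}

For Lemma \ref{lift} we need a vanishing statement. Let $\beta:N\to(\C^2,0)$ be a nonempty composition of blow-ups of points over the origin. Let $\Gamma$ be the strict transform of $\{s=0\}$.

\begin{Lem}\label{vanishing}
Let $\cF$ be a coherent sheaf on $N$ such that $\operatorname{Hom}(\cF,\cO_E(-1))=0$ for every irreducible exceptional curve $E$. Then $R^1\beta_*\cF(-\Gamma)=0$.
\end{Lem}

\begin{proof}
Put $\mathcal G=\cO_N(-\Gamma)\otimes\cO_N/(s,t)$. We claim that $\mathcal G$ has a finite filtration whose graded pieces are quotients of sheaves $\cO_E(-1)$. After one blow-up we have $\mathcal G=\cO_E(-1)$.

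Consider a further blow-up, with center $p$ and exceptional curve $E'$. It replaces $\mathcal G$ by its pullback, twisted by $\cO(E')$ if $p\in\Gamma$. This operation is right exact, and it does not affect $\cO_E(-1)$ if $p\notin E$. If $p\in E$, it turns $\cO_E(-1)$ into a line bundle on the union of $E'$ and the strict transform of $E$. This line bundle has degree $-1$ on one of the two curves and degree $0$ on the other. It is therefore an extension of $\cO(-1)$ on the first curve by $\cO(-1)$ on the second. The claim follows by induction.

By Serre duality on $E\simeq\mathbb P^1$, the hypothesis says that $H^1(E,\cF\otimes\cO_E(-1))=0$. The fibers of $\beta$ have dimension at most one, so $R^1\beta_*$ is right exact on coherent sheaves. The filtration then gives $R^1\beta_*(\cF\otimes\mathcal G)=0$. By right exactness again, this is the quotient of the coherent sheaf $R^1\beta_*\cF(-\Gamma)$ by $(s,t)$. Nakayama's lemma finishes the proof.
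\end{proof}

\begin{proof}[Proof of Lemma \ref{lift}]
\emph{Step 1: a vector bundle on a blow-up of the wedge.} Choose $\beta:N\to(\C^2,0)$ as above so that the fractional ideal generated by the functions $(\partial_zh/h)\circ\phi\circ\beta$, for $h\in\cH$, is locally principal. Near a point of $N$ it is generated by the function attached to one element $h_0$. For every $h$ there is then a holomorphic function $a$ such that $\ell_h-a\ell_{h_0}$ has no $dz$ term. Write
\[
\ell_h-a\ell_{h_0}=\sum_ic_i\xi_i
\]
with meromorphic $c_i$. By Lemma \ref{local}(ii), applied at a general point of any curve in $N$, the $c_i$ have no poles. So the $\ell_h$ generate a locally free sheaf, with local basis $\xi_1,\dots,\xi_d,\ell_{h_0}$.

Let $\cL$ be its dual, that is, the sheaf of meromorphic vectors $v$ such that all the $\ell_h(v)$ are holomorphic. It has three properties.
\begin{itemize}
\item We have $\cL\subset\cO_N^{d+1}$, because $x_1,\dots,x_d,z\in\cH$.
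\item The map $(\ell_h)_h$ embeds $\cL$ as a subbundle of the trivial bundle with fiber $\C^\cH$.
\item The map $(\xi_1,\dots,\xi_d):\cL\to\cO_N^d$ is surjective.
\end{itemize}
Define
\[
\cF=\cL+\cO_N\cdot s\,\partial_s\phi+\cO_N\cdot t\,\partial_t\phi\ \subset\ \cO_N^{d+1}.
\]

\emph{Step 2: $\cF$ satisfies the hypothesis of Lemma \ref{vanishing}.} Let $\alpha:\cF\to\cO_E(-1)$ be a morphism. It kills the global sections $s\,\partial_s\phi$ and $t\,\partial_t\phi$. It remains to show that the induced map $\cL|_E\to\cO_E(-1)$ is zero. Note that this map vanishes on every trivial subbundle.

Work near a general point of $E$, with coordinates $(\epsilon,y)$ such that $E=\{\epsilon=0\}$. Use the notation of Lemma \ref{local} and of (\ref{dlog}), and put $I=\{i\mid\nu_i>0\}$. Since $\beta$ contracts $E$, the $x_i$ are constant on $E$, and they vanish there exactly for $i\in I$. So each $b_{\zeta',i}$ is constant on $E$, and it equals $\lambda(\zeta,\zeta')_i$ when $i\in I$.

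Let $R_0=\{\zeta'\mid\langle\nu,\lambda(\zeta,\zeta')\rangle=k\}$. For $\zeta'\notin R_0$, the restriction $\theta_{\zeta'}|_E$ is the constant $0$ or $1$. The exponents $\lambda(\zeta,\zeta')$ with $\zeta'\in R_0$ are totally ordered and have the same product with $\nu$. Hence they have the same $i$-th coordinate $\mu_i$ for each $i\in I$. If $R_0\ne\emptyset$, put
\[
\chi=(z-\zeta)\prod_{i\in I}x_i^{-\mu_i}.
\]
This is a unit, and for $\zeta'\in R_0$ we have $\theta_{\zeta'}=\chi/(\chi+c_{\zeta'})$ on $E$, with $c_{\zeta'}$ constant.

Suppose that $R_0$ is empty or that $\chi|_E$ is constant. Then all the coefficients in (\ref{dlog}) are constant on $E$. So the fibers of $\cL|_E$ are one fixed subspace of $\C^\cH$, first near the chosen point and then everywhere. Thus $\cL|_E$ is trivial and $\alpha=0$.

Suppose now that $\chi|_E$ is not constant. Let $\cL'\subset\cL|_E$ be the subbundle defined by $\xi_i=0$ for $i\notin I$. The quotient $(\cL|_E)/\cL'$ is trivial by Step 1, so it is enough to prove that $\alpha$ kills $\cL'$. Near the chosen point, consider the hyperplane of $\cL'$ given by
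\[
\omega=\sum_{i\in I}\mu_i\xi_i .
\]
On it, the right-hand side of (\ref{dlog}) equals $\sum_{i\in I}\mu_i\xi_i$ for every $\zeta'\in R_0$, whatever the value of $\theta_{\zeta'}$. So on this hyperplane every $\ell_h$ is a combination of the $\xi_i$, $i\in I$, with constant coefficients. The hyperplane is therefore a fixed subspace of $\C^\cH$. It extends to a trivial subbundle $\cL''\subset\cL'$ of corank one, and $\alpha$ kills $\cL''$.

The missing direction is supplied by $u=\partial_y(\phi\circ\beta)$. We have $\ell_h(u)=\partial_yh/h$, which is holomorphic, so $u$ is a local section of $\cL$. For $i\notin I$ the function $x_i$ is a nonzero constant on $E$, so $u|_E$ lies in $\cL'$. At a general point it does not lie in $\cL''$, because
\[
\Big(\omega-\sum_{i\in I}\mu_i\xi_i\Big)(u)=\frac{\partial_y\chi}{\chi}.
\]
On the other hand, the chain rule gives
\[
u=\frac{\partial_ys}{s}\,(s\,\partial_s\phi)+\frac{\partial_yt}{t}\,(t\,\partial_t\phi),
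\]
and the two coefficients are holomorphic at a general point of $E$. So $\alpha(u)=0$. Hence $\alpha$ kills $\cL'$ over an open subset of $E$, and therefore everywhere.

\emph{Step 3: conclusion.} By Lemma \ref{vanishing}, the restriction $\beta_*\cF\to\beta_*(\cF|_\Gamma)$ is surjective. The map $\beta$ identifies $\Gamma$ with the $t$-axis, and the condition $v_0\in L_{\gamma_0}$ says that $v_0$ is a section of $\cL|_\Gamma$. Lift its image in $\cF|_\Gamma$ to a section $v$ of $\beta_*\cF\subset\cO_{\C^2}^{d+1}$. Then $v(0,t)=v_0$.

Near each point of $\beta^{-1}(0)$ we can write $v=v'+a_1\,s\,\partial_s\phi+a_2\,t\,\partial_t\phi$, with $v'$ in $\cL$ and $a_1,a_2$ holomorphic. So
\[
dh(v)=\ell_h(v')\,(h\circ\phi)+a_1\,s\,\partial_s(h\circ\phi)+a_2\,t\,\partial_t(h\circ\phi).
\]
Since $\beta$ is proper, (\ref{estimate}) follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALMM} G. Abdallah, M. Leyton-\'Alvarez, B. Mourad and H. Mourtada, \emph{Jet schemes, Newton polygons and continued fractions}, arXiv:2509.06095.

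\bibitem{Ab} S. S. Abhyankar, \emph{On the ramification of algebraic functions}, Amer. J. Math. \textbf{77} (1955), 575--592.

\bibitem{Be} K. Bekka, \emph{C-r\'egularit\'e et trivialit\'e topologique}, Singularity theory and its applications, Part I, Lecture Notes in Math. 1462, Springer, 1991, 42--62.

\bibitem{BBLBP} N. Budur, J. de la Bodega, E. de Lorenzo Poza, J. Fern\'andez de Bobadilla and T. Pe{\l}ka, \emph{On the embedded Nash problem}, arXiv:2208.08546.

\bibitem{CM} H. Cobo and H. Mourtada, \emph{Jet schemes of quasi-ordinary surface singularities}, Nagoya Math. J. \textbf{242} (2021), 77--164; arXiv:1701.00674.

\bibitem{dFD} T. de Fernex and R. Docampo, \emph{Terminal valuations and the Nash problem}, Invent. Math. \textbf{203} (2016), 303--331.

\bibitem{ELM} L. Ein, R. Lazarsfeld and M. Musta\c{t}\u{a}, \emph{Contact loci in arc spaces}, Compos. Math. \textbf{140} (2004), 1229--1244.

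\bibitem{FdB} J. Fern\'andez de Bobadilla, \emph{Nash problem for surface singularities is a topological problem}, Adv. Math. \textbf{230} (2012), 131--176.

\bibitem{FPP} J. Fern\'andez de Bobadilla, M. Pe Pereira and P. Popescu-Pampu, \emph{On the generalized Nash problem for smooth germs and adjacencies of curve singularities}, Adv. Math. \textbf{320} (2017), 1269--1317.

\bibitem{Gau} Y.-N. Gau, \emph{Embedded topological classification of quasi-ordinary singularities}, with an appendix by J. Lipman, Mem. Amer. Math. Soc. \textbf{74} (1988), no. 388, 109--129.

\bibitem{GL} Y.-N. Gau and J. Lipman, \emph{Differential invariance of multiplicity on analytic varieties}, Invent. Math. \textbf{73} (1983), 165--188.

\bibitem{GP} P. D. Gonz\'alez P\'erez, \emph{Toric embedded resolutions of quasi-ordinary hypersurface singularities}, Ann. Inst. Fourier \textbf{53} (2003), 1819--1881.

\bibitem{LJ} M. Lejeune-Jalabert, \emph{Arcs analytiques et r\'esolution minimale des singularit\'es des surfaces quasi-homog\`enes}, S\'eminaire sur les singularit\'es des surfaces, Lecture Notes in Math. 777, Springer, 1980.

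\bibitem{Le} M. Leyton-\'Alvarez, \emph{Deforming spaces of $m$-jets of hypersurfaces singularities}, arXiv:1505.01079.

\bibitem{Li} J. Lipman, \emph{Topological invariants of quasi-ordinary singularities}, Mem. Amer. Math. Soc. \textbf{74} (1988), no. 388, 1--107.

\bibitem{Mo} H. Mourtada, \emph{Jet schemes of complex plane branches and equisingularity}, Ann. Inst. Fourier \textbf{61} (2011), 2313--2336.

\bibitem{MT} C. Murolo and D. Trotman, \emph{Rel\`evements continus de champs de vecteurs}, Bull. Sci. Math. \textbf{125} (2001), 253--278.

\end{thebibliography}

\end{document}
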